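\documentclass[12pt]{amsart}
\usepackage{amsthm,amssymb,fullpage,hyperref}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\xc}{xc}
\DeclareMathOperator{\tw}{tw}
\newcommand{\symm}{\mathfrak{S}}
\newcommand{\sig}{\sigma}
\newcommand{\N}{\mathcal{N}}

\begin{document}

\title{Pattern-Avoiding Birkhoff Polytopes and Treewidth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $B_n(\Pi)$ be the convex hull of the $n\times n$ permutation matrices avoiding a set of patterns $\Pi$. If $\Pi$ is empty, this is the Birkhoff polytope, which is described by $n^2$ inequalities. We ask for which other $\Pi$ there is a short description, allowing auxiliary variables.

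The answer is governed by the treewidth of the permutations avoiding $\Pi$. For every nonempty $\Pi$, we prove that the extension complexity of these polytopes is at least exponential in a power of that treewidth. For finite $\Pi$ we prove an upper bound of the same kind. So the Birkhoff polytope is the only member of the family which combines large treewidth with a short description.

In particular, $B_n(\pi)$ has polynomial extension complexity if and only if $\pi$ is one of $1,12,21,132,213,231,312$. For every other pattern, including $123$, any linear description needs $2^{n^{\Omega(1)}}$ inequalities.
\end{abstract}

\maketitle

\section{Introduction}

Write $\symm_n$ for the set of permutations of $[n]=\{1,\dots,n\}$. We identify $\sig\in\symm_n$ with its set of \emph{points} $(i,\sig(i))$, and with the $0/1$ matrix having a one in column $i$ and row $\sig(i)$ for each $i$. A permutation $\pi$ is a \emph{pattern} of $\sig$ if some of the points of $\sig$ are in the same relative position as the points of $\pi$. Otherwise $\sig$ \emph{avoids} $\pi$. Given a set $\Pi$ of nonempty permutations, $\Av_n(\Pi)$ denotes the set of $\sig\in\symm_n$ avoiding all of them.

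The \emph{Birkhoff polytope} $B_n$ is the convex hull of all $n\times n$ permutation matrices. It has $n!$ vertices, yet by the Birkhoff--von Neumann Theorem it is described by its row and column sums and $n^2$ inequalities. Davis and Sagan~\cite{DS} introduced the subpolytopes
\[
B_n(\Pi)=\operatorname{conv}\Av_n(\Pi),
\]
together with their linear images $P_n(\Pi)$ in the permutohedron. They determined the structure of a few of the $B_n(\Pi)$. For instance, the Chan--Robbins--Yuen polytope is one of them, and $B_n(123,312)$ is a simplex. Banaian, Chepuri, Gunawan and Pan~\cite{BCGP} later showed that $B_n(132,312)$ is an order polytope, and de Castro~\cite{dC} studied $P_n(132,213)$. These results all concern very small classes. For $B_n(123)$ and $B_n(132)$, the paper~\cite{DS} could offer only data for $n\le5$.

In this article we determine when the Birkhoff--von Neumann Theorem has an analogue for $B_n(\Pi)$. The \emph{extension complexity} $\xc(P)$ of a polytope $P$ is the least number of facets of a polytope having $P$ as an affine image. It is the number of inequalities needed to describe $P$ when auxiliary variables are allowed. We will compare it with the \emph{treewidth} $\tw(\sig)$ of a permutation, which is defined in Section~\ref{sec:pre}. Let
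\[
\xi_\Pi(n)=\max_{j\le n}\ \xc(B_j(\Pi)),\qquad
w_\Pi(n)=\max_{j\le n}\ \max_{\sig\in\Av_j(\Pi)}\tw(\sig).
\]

\begin{thm}\label{main}
There is an absolute constant $\delta>0$ with the following property. Let $\Pi$ be a set of patterns and write $w=w_\Pi(n)$.
\begin{enumerate}
\item[(a)] If some element of $\Pi$ has length $k$, and $w$ is sufficiently large in terms of $k$, then
\[
\log\xi_\Pi(n)\ge w^{\delta/k}.
\]
\item[(b)] If every element of $\Pi$ has length at most $k$, then
\[
\log\xi_\Pi(n)=O_k(w\log n+w^{2k}).
\]
\end{enumerate}
\end{thm}

Thus for finite nonempty $\Pi$, the function $\xi_\Pi$ is quasipolynomial if and only if $w_\Pi$ is polylogarithmic, and $\xi_\Pi(n)\ge2^{n^{\Omega(1)}}$ if and only if $w_\Pi(n)\ge n^{\Omega(1)}$. Part (a) holds for every permutation class, finitely based or not, with exactly one exception. When $\Pi=\emptyset$ the treewidth grows linearly while $\xi_\Pi(n)\le n^2$. For a single pattern we obtain a dichotomy.

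\begin{thm}\label{single}
If $\pi\in\{1,12,21,132,213,231,312\}$, then $\xc(B_n(\pi))\le n^{O(1)}$. For every other $\pi$ there is an $\varepsilon>0$ such that $\xc(B_n(\pi))\ge2^{n^\varepsilon}$ for all large $n$.
\end{thm}

So the Wilf equivalent patterns $123$ and $132$ give polytopes of very different kinds. To our knowledge, no superpolynomial lower bound was known for any $B_n(\Pi)$.

The treewidth of permutations was introduced by Ahal and Rabinovich~\cite{AR} for the study of pattern matching. The seven patterns above also appear in the dichotomy of Jel\'inek and Kyn\v cl~\cite{JK} for that problem. The polyhedral result closest to ours is due to Aboulker, Fiorini, Huynh, Macchia and Seif~\cite{AFHMS}, who related the extension complexity of the correlation polytope of a graph to its treewidth by embedding a hard instance in a grid minor. That method cannot suffice here, since it would apply equally to $B_n$. A permutation of large treewidth tells us about vertices which $B_n(\Pi)$ has. Any lower bound must also use vertices which it lacks, and about these we know only that one pattern is forbidden.

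We proceed as follows. Section~\ref{sec:pre} collects the results we need from polyhedral combinatorics and graph minors, and Section~\ref{sec:upper} proves Theorem~\ref{main}(b). In Section~\ref{sec:net} we show how to construct faces of $B_n(\Pi)$ from systems of disjoint paths. Section~\ref{sec:lower} proves Theorem~\ref{main}(a). There are two cases. If the class has large clique minors, then paths can be routed freely and the forbidden pattern acts as a constraint on them. If not, then the absence of clique minors is itself a constraint, and it is strong enough to be used in the plane. Finally, Section~\ref{sec:single} treats single patterns and linear optimization, and poses some questions.

\section{Preliminaries}\label{sec:pre}

\subsection{Extension Complexity}

If $F$ is a face or an affine image of $P$, then $\xc(F)\le\xc(P)$. Our lower bounds rest on the next result.

\begin{thm}[\cite{BFPS,Y}]\label{udisj}
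For every $\rho\ge1$ there is a $c>0$ such that the following holds for all large $m$. Suppose that a polytope $P$ has points $v_Y$ and affine functions $\ell_X$, indexed by $X,Y\subseteq[m]$, such that
\begin{enumerate}
\item[(i)] $\ell_X\le\rho$ on $P$, and
\item[(ii)] $\ell_X(v_Y)=|X\cap Y|$ whenever $|X\cap Y|\le1$.
\end{enumerate}
Then $\xc(P)\ge2^{cm}$.
\end{thm}

Indeed, by the factorization theorem of Yannakakis~\cite{Y}, the matrix $(\rho-\ell_X(v_Y))$ has nonnegative rank at most $\xc(P)+1$. This matrix is a $\rho$-extension of the unique disjointness matrix in the sense of Braun, Fiorini, Pokutta and Steurer~\cite{BFPS}, who proved that such matrices have nonnegative rank $2^{\Omega(m)}$.

\subsection{The Graph of a Permutation}

For $\sig\in\symm_n$, let $G_\sig$ consist of a path $x_1\cdots x_n$ called the \emph{$x$-axis}, a path $y_1\cdots y_n$ called the \emph{$y$-axis}, and the \emph{point edges} $x_iy_{\sig(i)}$. We do not distinguish between a point and its edge. Define $\tw(\sig)$ to be the treewidth of $G_\sig$. Contracting the point edges gives the \emph{incidence graph} used in~\cite{AR}, whose treewidth is the same up to a constant factor. See~\cite{Diestel} for background on treewidth, walls and minors.

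We will use the Grid Theorem and the Flat Wall Theorem of Robertson and Seymour~\cite{RS}, with polynomial bounds, in the following combined form.

\begin{thm}[\cite{CC,KTW}]\label{flat}
There is a constant $C_0$ such that the following holds for $t,R\ge2$. Let $G$ have treewidth at least $(tR)^{C_0}$ and no $K_t$ minor. Then there are a set $A$ of at most $t^{C_0}$ vertices and disjoint connected sets $U_p\subseteq V(G)\setminus A$, for $p\in[R]^2$, such that
\begin{enumerate}
\item[(i)] every $U_p$ contains a cycle, and $U_p$ is adjacent to $U_q$ whenever $p$ and $q$ are neighbors in the grid;
\item[(ii)] if $p$ is not on the boundary of the grid, then every neighbor of $U_p$ lies in $A$ or in some $U_q$ with $\|p-q\|_\infty\le1$.
\end{enumerate}
\end{thm}

Let us explain how this follows from the published statements. By Chekuri and Chuzhoy~\cite{CC}, treewidth polynomial in $h$ forces a wall of height $h$. By Kawarabayashi, Thomas and Wollan~\cite{KTW}, if $h$ is a suitable polynomial in $t$ and $R$, then there are a set $A$ of $O(t^{24})$ vertices and a subwall $W$ of height $10R$ which is flat in $G-A$. Consider a path of $G-A$ meeting $W$ only in its ends, one of which is not on a boundary brick. Its ends lie on a common brick, since otherwise it would give two disjoint paths joining opposite corners of $W$, contrary to flatness. Now cut $W$ into $R^2$ connected square pieces. Whenever a component of $G-A-V(W)$ is adjacent to some piece not on the boundary, add it to one such piece. The resulting sets are the $U_p$.

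\section{Small Treewidth}\label{sec:upper}

In this section we prove Theorem~\ref{main}(b) by converting a dynamic program into a linear program, following Martin, Rardin and Campbell~\cite{MRC}. Fix $n$ and let $w=w_\Pi(n)$. A \emph{piece} is a bijection $\tau:X\to Y$ between nonempty subsets of $[n]$, each of which is a union of at most $w+2$ intervals.

\begin{lemma}\label{pieces}
Every $\sig\in\Av_n(\Pi)$ can be built from its points by repeatedly taking the union of two disjoint pieces, in such a way that every union is a piece.
\end{lemma}

\begin{proof}
Take a rooted binary tree decomposition of $G_\sig$ of width at most $w$ in which each point edge is assigned to its own leaf. For a node $t$, let $\tau_t$ be the set of points assigned to leaves below $t$. If an axis edge joins a point of $\tau_t$ to a point not in $\tau_t$, then one of its ends is in the bag of $t$. There are at most $2(w+1)$ such edges, so $\tau_t$ is either empty or a piece.
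\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(b)]
Since $w_\Pi$ is weakly increasing, it is enough to bound $\xc(B_n(\Pi))$. Given a piece $\tau:X\to Y$ and at most $k$ of its points, record their pattern and, for each point, the maximal intervals of $X$ and $Y$ containing its coordinates. The \emph{type} of $\tau$ consists of $X$, $Y$, and the set of all such records. There are at most $n^{O(w)}2^{O_k(w^{2k})}$ types.

The type of a piece with $X=Y=[n]$ determines whether it avoids $\Pi$. If it does, call the type \emph{accepting}, and otherwise discard the type. When a piece is a disjoint union of two pieces, the relative position of two points from different parts is determined by their intervals. So the types $T_1,T_2$ of the parts determine the type $T$ of the union, and we introduce a \emph{rule} $T\to(T_1,T_2)$. We also introduce a rule $T\to(i,j)$ when $T$ is the type of the single point $(i,j)$. By Lemma~\ref{pieces}, the permutations derivable from accepting types are exactly those in $\Av_n(\Pi)$.

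Give each rule a nonnegative weight, subject to two conditions. The rules with an accepting left side have total weight $1$. For any other type $T$, the rules with $T$ on the left have the same total weight as the rules with $T$ on the right. Map such a weighting to the matrix of weights of the rules $T\to(i,j)$. Each derivation gives a weighting, so the image contains $B_n(\Pi)$.

Conversely, given a weighting, generate a derivation at random from the top down, choosing among the available rules with probability proportional to weight. By downward induction on $|X|$, the expected number of uses of a rule equals its weight. So the image of the weighting is an average of elements of $\Av_n(\Pi)$. Thus $\xc(B_n(\Pi))$ is at most the number of rules, which gives the bound.
\end{proof}

\section{Faces from Networks}\label{sec:net}

We now describe the faces to which Theorem~\ref{udisj} will be applied. Consider a path in $G_\sig$ and keep every second one of its points. Whether we keep the odd or the even points, they occupy the same rows and columns of the resulting pattern, except at the two ends. So a path can carry one bit. The following definition keeps track of what happens where several paths end.

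\begin{defn}
A \emph{network} is a loopless multigraph with the following data.
\begin{itemize}
\item Each edge is \emph{passive} or \emph{active}, and the active edges are directed.
\item The edges at each vertex are linearly ordered.
\item A vertex $v$ has \emph{slots} $1,\dots,n_v$, where $n_v$ counts the passive edges at $v$ and the active edges leaving $v$. Each edge at $v$ has a set of \emph{permitted} slots.
\end{itemize}
A vertex is \emph{free} if every slot is permitted for every edge at it.

Let $f$ be a $0/1$ function on the active edges. An active edge $e$ is \emph{present} at its tail if $f(e)=0$ and at its head if $f(e)=1$. A passive edge is present at both ends. A \emph{state} consists of such an $f$ and, at each vertex, a bijection taking the present edges to permitted slots. The state is \emph{ordered} if all of these bijections preserve order.
\end{defn}

Counting the edges present at a vertex shows that, in any state, $f$ is \emph{conserved}: its sums over the incoming and the outgoing active edges are equal.

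\begin{defn}
An \emph{embedding} of a network in $\sig$ consists of disjoint subpaths $I_v$ of the $x$-axis, one for each vertex, and vertex-disjoint paths $W_e$ in $G_\sig$, one for each edge, such that the following hold.
\begin{itemize}
\item If $e=uv$, then $W_e$ has one end in $I_u$, the other in $I_v$, and no further vertex in any of the chosen subpaths. Its first and last edges are point edges, called its \emph{terminals}.
\item The ends of the paths appear along $I_v$ in the order of the edges at $v$, read either from left to right or from right to left.
\end{itemize}
\end{defn}

\begin{prop}\label{face}
Given an embedding of a network in $\sig\in\Av_n(\Pi)$, there are an $n'\le n$ and an injection $S\mapsto\sig_S$ from states to $\symm_{n'}$ with the following properties.
\begin{enumerate}
\item[(a)] The $\sig_S$ which avoid $\Pi$ are the vertices of a face $F$ of $B_{n'}(\Pi)$, and each $f(e)$ is a linear function of the matrix of $\sig_S$.
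\item[(b)] If $S$ is ordered, then $\sig_S\in F$.
\item[(c)] The slots of $v$ are consecutive columns of $\sig_S$, running in the direction in which $I_v$ is read. The heights of the points in these columns are in the same relative order as those of the corresponding terminals in $\sig$.
\item[(d)] Each passive edge gives a path in $G_{\sig_S}$ joining the two slots which it occupies. These paths are disjoint and meet no other slots.
\end{enumerate}
\end{prop}

\begin{proof}
Each $W_e$ consists of an even number of points $p_1,\dots,p_{2r}$, joined by \emph{segments} lying alternately on the $y$-axis and the $x$-axis. If $e$ is active, number the points starting from its tail. All of the segments and all of the $I_v$ are pairwise disjoint, so those on each axis are linearly ordered.

We build a matrix by replacing these subpaths with lines, keeping their order. Here a line is a column for the $x$-axis and a row for the $y$-axis. Replace $I_v$ with $n_v$ columns, which are its slots. Replace a segment of an active path with one line, shared by the two points at its ends. Replace a segment of a passive path with two lines, one for each of these points, in their order in $\sig$. An active path contributes $r$ rows and $r$ columns, counting one slot at its tail. A passive path contributes $2r$ of each, counting one slot at each end. So the matrix is square, of some size $n'\le n$.

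Each nonterminal point now has a row and a column, and we mark that cell. Each terminal has a row, and we mark the cells of that row in its permitted slots. Different points have different marked cells.

Consider a permutation matrix supported on the marked cells. It uses every point of a passive path. On an active path it uses exactly one of any two consecutive points, since they share a line. So it uses either the odd points or the even points, and we put $f(e)=0$ or $f(e)=1$ accordingly. The terminals used are those of the present edges, and they fill the slots bijectively. Thus these permutation matrices correspond to states, which defines $\sig_S$.

Setting the unmarked entries equal to zero defines a face $F$ of $B_{n'}(\Pi)$. Also $f(e)$ is the sum of the entries in the cells of $p_{2r}$. This proves (a). If $S$ is ordered, then $\sig_S$ is the pattern formed in $\sig$ by the points used, which gives (b). Part (c) holds by construction. For (d), note that the two lines of a passive segment are consecutive, and so are joined by an axis edge of $G_{\sig_S}$.
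\end{proof}

A state which is not ordered may or may not give a vertex of $F$. The task of the next section is to rule out enough of these states.

\section{Large Treewidth}\label{sec:lower}

\subsection{Clique Minors}

We first treat the case in which paths can be routed at will.

\begin{lemma}\label{link}
Suppose $G_\sig$ has a $K_{2q+2}$ minor, where $q\ge1$. Then there are $q$ points of $\sig$ such that every network with at most $q/2$ edges embeds in $\sig$ with its terminals among these points. We may assign the terminals arbitrarily, provided that those of each vertex are consecutive among the $q$ points and are in the order of that vertex.
\end{lemma}

\begin{proof}
At most two branch sets of the minor miss the $x$-axis, since such sets are pairwise adjacent subpaths of the $y$-axis. Let $I$ be the shortest initial part of the $x$-axis which meets $q+1$ branch sets $U_0,\dots,U_q$. The remaining branch sets $U'_0,\dots,U'_q$ miss $I$. Let $Q_i$ be a shortest path from $I$ to $U'_i$ inside $U_i\cup U'_i$. Only one axis edge leaves $I$, so we may assume that $Q_i$ begins with a point edge $p_i$ for $1\le i\le q$.

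The sets $U'_i\cup(V(Q_i)\setminus I)$, for $1\le i\le q$, are disjoint, connected, pairwise adjacent, and disjoint from $I$. The $i$th one contains the $y$-end of $p_i$. So any two of the $p_i$ can be joined through their two sets, and disjoint pairs give disjoint paths. Take $I_v$ to be the part of $I$ spanned by the terminals of $v$.
\end{proof}

\begin{prop}\label{clique}
Let $\pi\in\Pi$ have length $k$. Suppose that $\sig\in\Av_n(\Pi)$ and that $G_\sig$ has a $K_t$ minor with $t\ge20km^k+2$. Then $\xi_\Pi(n)\ge2^{cm}$ for large $m$, where $c>0$ depends only on $k$.
\end{prop}

\begin{proof}
We construct a network with no passive edges. For each $k$-subset $K\subseteq[m]$, take a vertex $v_K$ whose $k$ slots are labeled by the elements of $K$ in increasing order. For each $i\in K$, take two free vertices $p=p_{K,i}$ and $q=q_{K,i}$, and four edges
\[
s_{K,i}:p\to q,\qquad z_{K,i}:p\to v_K,\qquad l_{K,i}:v_K\to q,\qquad r_{K,i}:q\to v_K.
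\]
At $v_K$, the last three are permitted only in the slot labeled $i$. For each $i\in[m]$, arrange the sets containing $i$ cyclically, and add a \emph{link} from $q_{K,i}$ to $p_{K',i}$ whenever $K'$ follows $K$. There are at most $5km^k$ edges in all.

Order the edges at $v_K$ by listing the $l_{K,i}$ by increasing $i$, then the $z_{K,i}$, and then the $r_{K,i}$ by increasing $i$. The order of the middle group is still at our disposal, and by Lemma~\ref{link} we may choose it after seeing the $k$ points of $\sig$ which will be its terminals. Choose it so that the heights of the terminals of the $z_{K,i}$, listed by increasing $i$, form the pattern $\pi$. Embed the network with every $I_v$ read from left to right, and let $F$ be the face from Proposition~\ref{face}.

In any state, the slot $i$ of $v_K$ holds exactly one edge. Hence $f(l_{K,i})=f(z_{K,i})+f(r_{K,i})$. By conservation at the free vertices, all links with index $i$ have a common value $u_i$, and
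\[
u_i=f(z_{K,i})+f(s_{K,i})\qquad\text{for all }K\ni i.
\]
If $f(z_{K,i})=1$ for every $i\in K$, then $\sig_S$ contains $\pi$ by Proposition~\ref{face}(c). So every vertex of $F$ satisfies
\begin{equation}\label{escape}
\text{if $u_i=1$ for all $i\in K$, then $f(s_{K,i})=1$ for some $i\in K$.}
\end{equation}
For $X\subseteq[m]$, define
\[
\ell_X=\sum_{i\in X}u_i-\sum_{K\subseteq X}\sum_{i\in K}f(s_{K,i}).
\]
At a vertex of $F$ where the first sum equals $j$, condition~\eqref{escape} gives $\ell_X\le j-\binom jk\le k$.

Given $Y\subseteq[m]$, we define an ordered state in which $u_i=1$ exactly for $i\in Y$. If $K\cap Y=\{i\}$, put $f=1$ on $z_{K,i}$ and $l_{K,i}$, and on $l_{K,j}$ and $r_{K,j}$ for all $j>i$ in $K$. The edges present at $v_K$ are then the $l_{K,j}$ with $j<i$, the edge $z_{K,i}$, and the $r_{K,j}$ with $j>i$, and their slots are in the correct order. If $|K\cap Y|\ne1$, put $f(s_{K,i})=u_i$ for each $i\in K$, so that only the $l_{K,i}$ are present at $v_K$. Put $f=0$ on all remaining edges other than links, and use the order-preserving bijections at the free vertices. This gives a vertex $v_Y$ of $F$.

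If $|X\cap Y|\le1$, then no $s_{K,i}$ with $K\subseteq X$ has $f=1$, and so $\ell_X(v_Y)=|X\cap Y|$. Theorem~\ref{udisj} now applies with $\rho=k$.
\end{proof}

\subsection{Embedding Plane Networks}

A network is \emph{plane} if it is drawn without crossings, and the order at each vertex lists its edges as they occur around that vertex, in either direction.

\begin{lemma}\label{planar}
There is a constant $C_1$ such that the following holds for $t,N\ge2$. If $G_\sig$ has no $K_t$ minor and $\tw(\sig)\ge(tN)^{C_1}$, then every plane network with at most $N$ vertices and maximum degree at most $10$ embeds in $\sig$.
\end{lemma}

\begin{proof}
Apply Theorem~\ref{flat} with $R$ a sufficiently large polynomial in $t$ and $N$. A \emph{box} is the set of grid points within $\ell_\infty$-distance $100$ of a center $p$. We only use boxes far from the boundary of the grid.

Since $U_p$ contains a cycle, it contains a vertex of the $x$-axis. Walk to the right along the axis from that vertex until reaching a set $U_q$ with $\|p-q\|_\infty=100$. Call the box \emph{good} if this happens before the walk meets $A$ or runs off the end of the axis. By Theorem~\ref{flat}(ii), the walk stays in the sets of the box until one of these events occurs. So disjoint boxes have disjoint walks, and in any family of disjoint boxes at most $|A|+1$ fail to be good.

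Let $I$ be the subpath walked in a good box. Its grid position changes by at most one in each coordinate at each step. So it meets the sets of at least $101$ grid columns, or of at least $101$ grid rows. By symmetry, assume the former. For each of these columns, take a shortest path to $I$ from the set $U_q$ just above the box, using only the sets of that column in the box. These paths are disjoint, and at most two of them enter $I$ by an axis edge. Among the other $99$ or more, the Erd\H{o}s--Szekeres Theorem gives ten whose ends appear along $I$ in the order of their columns or its reverse. Call these the \emph{pins} of the box.

Now subdivide the network to make it simple, and draw it with straight edges, the same rotation system, and integer coordinates of size $O(N)$~\cite{FPP}. Magnify the drawing by a sufficiently large polynomial in $t$ and $N$. Then each original vertex is surrounded by a large square, the squares are disjoint, and outside them the edges can be replaced with disjoint grid paths. The central part of each square contains $|A|+2$ disjoint boxes, so we can select a good one.

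In the grid annulus between this box and the boundary of the square, the at most ten incoming paths can be joined disjointly to pins in any way which respects their cyclic order. Do this so that the linear order at the vertex agrees with the order of the pins or its reverse. Finally, lift the grid paths to disjoint paths of $G_\sig$ through the sets $U_q$, and extend them along the pins. Together with the subpaths $I$, they form an embedding.
\end{proof}

\subsection{Gates and the Scaffold}

In the plane, two paths carrying bits cannot cross. We will replace each crossing with a gate which works whenever the two bits are not both $1$. When both are $1$, the gate creates a genuine crossing in $G_{\sig_S}$, and too many of these produce a clique minor.

A \emph{gate} is a vertex with six slots and ten edges. The table lists the edges in order, with their permitted slots.
\[
\begin{array}{c|cccccccccc}
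\text{edge}&g_1&a&b'&g_2&b&c&g_3&c'&d&g_4\\ \hline
\text{slots}&1&2&3&2,4&3&4&3,5&4&5&6
\end{array}
\]
The $g_i$ are passive. The edges $b,c$ leave the gate, and $a,b',c',d$ enter it. The other ends of $c$ and $c'$ are at one free vertex, which has one further active edge $a^+$, directed outward. Likewise $b$ and $b'$ lead to a second free vertex with outgoing edge $d^+$.

\begin{lemma}\label{gate}
In any state, $f(a^+)=f(a)$ and $f(d^+)=f(d)$. If $f(a)=f(d)=1$, then $g_1,g_3,g_2,g_4$ occupy the slots $1,3,4,6$, respectively, and we call the gate \emph{inverted}. Each of the other three values of $(f(a),f(d))$ extends to an order-preserving assignment at the gate.
\end{lemma}

\begin{proof}
Slots $2$ and $4$ hold $g_2$ and exactly one of $a,c,c'$. So $f(a)=f(c)-f(c')$, which equals $f(a^+)$ by conservation. The argument for $d$ is the same. If $a$ and $d$ are both present, then they take slots $2$ and $5$, and this forces the positions of $g_2$ and $g_3$. For the values $(0,0)$, $(1,0)$ and $(0,1)$, fill the slots with
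\[
(g_1,g_2,b,c,g_3,g_4),\qquad(g_1,a,b',g_2,g_3,g_4),\qquad(g_1,g_2,g_3,c',d,g_4),
\]
respectively.
\end{proof}

Ignoring its passive edges, a gate and its two free vertices can be drawn in a disc so that the edges leave in the cyclic order $a,d^+,a^+,d$. So this drawing, or its mirror image, can replace any crossing of two directed curves.

We now construct a plane network $\N_t$ for each $t\ge2$, in three steps. The first uses the familiar grid encoding of a quadratic function; compare~\cite{AFHMS,Marx}.

\emph{The curves.} A \emph{tile} is a tuple $(i,j;\alpha,\beta)$ with $i,j\in[t]$ and $\alpha,\beta\in\{0,1\}$, where $\alpha=\beta$ if $i=j$. Its \emph{cell} is $(i,j)$. Two distinct tiles \emph{conflict} if
\begin{itemize}
\item they have the same cell, or
\item their cells are $(i,j)$ and $(i,j+1)$ and they differ in $\alpha$, or
\item their cells are $(i,j)$ and $(i+1,j)$ and they differ in $\beta$.
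\end{itemize}
A conflict-free set has at most $t^2$ tiles. Those with exactly $t^2$ tiles are the sets
\[
T_Y=\{(i,j;y_i,y_j)\mid i,j\in[t]\},
\]
where $y$ is the indicator vector of a set $Y\subseteq[t]$.

Draw the cells as unit squares, and mark two points, $0$ and $1$, on each side shared by two cells. Represent a tile by a star joining the center of its cell to one marked point on each shared side. On the side between $(i,j)$ and $(i,j+1)$, tiles of the first cell use the point $\alpha$ and tiles of the second use $1-\alpha$. Treat the other sides similarly, using $\beta$. Two stars meet exactly when their tiles conflict, and no star contains another. Replace each star with the boundary of a thin polygonal neighborhood, in general position, and direct it. We obtain simple closed curves with $O(1)$ sides each, two of which cross exactly when their tiles conflict. Take $4t^5$ disjoint copies of this system of curves, and replace every crossing with a gate.

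\emph{The scaffold.} We may assume that the gates have distinct horizontal coordinates. Join them from left to right by a polygonal line. Draw a grid of passive edges and free vertices whose rows are $2t$ vertical translates of this line, $t$ above it and $t$ below. Its columns are vertical segments. Choose them so that each gate lies in its own face between the two middle rows, with at least $t$ columns between any two of these faces. Join each gate to the four corners of its face by $g_1,g_2,g_3,g_4$, in cyclic order, using disjoint polygonal arcs with $O(1)$ sides.

\emph{The remaining crossings.} After a perturbation, every remaining crossing is between one passive edge and one active edge. Put a free vertex there. By conservation, the two halves of the active edge have the same value of $f$ in every state.

The result is a plane network $\N_t$ with maximum degree $10$. It was drawn with $t^{O(1)}$ line segments, so it has $t^{O(1)}$ vertices. By Lemma~\ref{gate}, in any state $f$ is constant along each curve, apart from the edges $b,b',c,c'$ within the gates. So a state selects a set of tiles in each copy, namely those whose curves have $f=1$. A copy with no inverted gate has a conflict-free selection. Conversely, any choice of conflict-free selections arises from an ordered state.

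\begin{lemma}\label{cross}
Suppose that $\N_t$ is embedded in $\sig$. If a state $S$ has at least $\binom t2$ inverted gates, then $G_{\sig_S}$ has a $K_t$ minor.
\end{lemma}

\begin{proof}
In $G_{\sig_S}$, contract the slots of each free vertex. By Proposition~\ref{face}(d), the passive edges now give a subdivision of the scaffold grid. At an inverted gate, the axis joins $g_1$ to $g_3$ through slots $1,2,3$, and joins $g_2$ to $g_4$ through slots $4,5,6$. So we have a minor consisting of the grid together with both diagonals of at least $\binom t2$ of the special faces.

Run $t$ disjoint paths from left to right in consecutive rows. Between two special faces, we can shift all the paths up or down by the same amount, moving one path in each of $t$ columns. Since there are $2t$ rows, we can thereby bring any two neighboring paths to the middle rows. At a face with diagonals, these two paths are joined by a side of the face, and they can then change places. Using $\binom t2$ such exchanges, we reverse the order of the paths. Every two paths are then adjacent, so they are the branch sets of a $K_t$ minor.
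\end{proof}

\begin{prop}\label{noclique}
There are absolute constants $C,c>0$ such that the following holds for large $t$. Suppose that $w_\Pi(n)\ge t^C$, and that $G_\sig$ has no $K_t$ minor for any $\sig$ of length at most $n$ avoiding $\Pi$. Then $\xi_\Pi(n)\ge2^{ct}$.
\end{prop}

\begin{proof}
By Lemma~\ref{planar}, if $C$ is large enough then $\N_t$ embeds in a permutation of length at most $n$ avoiding $\Pi$. Let $F$ be the resulting face. The vertices of $F$ also have length at most $n$ and avoid $\Pi$. So, by Lemma~\ref{cross}, each of them has fewer than $t^2$ inverted gates.

Given a set $T$ of tiles, let $u_{ij}=1$ if $(i,j;1,1)\in T$, and let $u_{ij}=0$ otherwise. For $X\subseteq[t]$, define
\[
\lambda_X(T)=\sum_{i\in X}u_{ii}-\sum_{\substack{i,j\in X\\ i\ne j}}u_{ij}+t(|T|-t^2).
\]
Then
\[
\lambda_X(T_Y)=2|X\cap Y|-|X\cap Y|^2\le1.
\]
Every other conflict-free set has $|T|<t^2$, and so $\lambda_X(T)\le0$. For an arbitrary set of tiles, $\lambda_X(T)\le t+3t^3\le4t^3$.

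Let $\ell_X$ be the average of $\lambda_X$ over the selections in the $4t^5$ copies. This is an affine function on $F$. At any vertex of $F$, fewer than $t^2$ copies have a conflict, so
\[
\ell_X\le1+\frac{t^2\cdot4t^3}{4t^5}=2.
\]
Let $v_Y$ be the vertex of $F$ given by an ordered state which selects $T_Y$ in every copy. Then $\ell_X(v_Y)=|X\cap Y|$ whenever $|X\cap Y|\le1$. Now apply Theorem~\ref{udisj} with $\rho=2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(a)]
Let $t=\lfloor w^{1/C}\rfloor$. If some permutation of length at most $n$ avoiding $\Pi$ has a $K_t$ minor in its graph, then Proposition~\ref{clique} gives $\log\xi_\Pi(n)=\Omega_k(t^{1/k})$. Otherwise Proposition~\ref{noclique} gives $\log\xi_\Pi(n)=\Omega(t)$. In both cases the theorem holds with $\delta=1/(2C)$.
\end{proof}

\section{Avoiding a Single Pattern}\label{sec:single}

To apply Theorem~\ref{main} we need to know $w_\pi$. The following is known; see~\cite{AR} for the first statement and~\cite{JOP} for the second. We include a short proof of the second.

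\begin{lemma}\label{growth}
If $\pi\in\{1,12,21,132,213,231,312\}$, then $w_\pi$ is bounded. For every other $\pi$ we have $w_\pi(n)=\Omega(\sqrt n)$.
\end{lemma}

\begin{proof}
Permutations avoiding one of the seven listed patterns are separable, and separable permutations have bounded treewidth~\cite{AR}. Any other $\pi$ contains $321$ or $123$, or is one of $2143,3412,2413,3142$. Reversal preserves treewidth, so it suffices to avoid $321$, and separately to avoid $2143$, $3412$ and $2413$. Let $d$ be even.

The points $(i,i+(-1)^id)$, for $1\le i\le2d^2+1$, form two increasing sequences, and so avoid $321$. In the incidence graph, contract the points with indices $2j$ and $2j+1$ to a vertex $j$. Then $j$ is adjacent to $j+1$ and $j+d$ whenever these are at most $d^2$. So there is a $d\times d$ grid minor.

Next take, for $1\le i\le d^2$, the four points
\[
\mathrm{NE}_i=(i,i),\quad \mathrm{NW}_i=(-i,i+\tfrac12),\quad
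\mathrm{SW}_i=(-i-\tfrac12,-i),\quad \mathrm{SE}_i=(i+d+\tfrac12,-i-\tfrac12).
\]
Contracting them to a vertex $i$ again makes $i$ adjacent to $i+1$ and $i+d$. These points form one increasing and one decreasing sequence, so they avoid $2143$ and $3412$. The only way to split $2413$ into two such sequences is as $23$ and $41$. Comparing signs of coordinates then shows that a copy of $2413$ would have to be $\mathrm{SW}_a,\mathrm{NW}_b,\mathrm{SE}_c,\mathrm{NE}_e$. This requires $a\ge b\ge e>c+d$ and $c\ge a$, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{single}]
Theorem~\ref{main} and Lemma~\ref{growth} give both statements for $\xi_\pi(n)$. It remains to see that $\xc(B_n(\pi))$ is weakly increasing when $\pi$ has length at least two. Replacing $\pi$ with its reversal if necessary, assume that it does not end with its largest entry. Then appending $n+1$ to a permutation does not create a copy of $\pi$. So $B_n(\pi)$ is isomorphic to a face of $B_{n+1}(\pi)$.
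\end{proof}

This covers all the sets of patterns of length three, which were the subject of~\cite{DS}.

\begin{cor}
Let $\Pi\subseteq\symm_3$. If $\Pi$ is $\{123\}$ or $\{321\}$, then $B_n(\Pi)$ has $2^{n^{\Omega(1)}}$ facets, as does every polytope projecting onto it. For all other $\Pi$, both $B_n(\Pi)$ and $P_n(\Pi)$ have polynomial extension complexity.
\end{cor}

\begin{proof}
The first statement follows from Theorem~\ref{single}. Any other $\Pi$ is empty, equals $\{123,321\}$, or contains a nonmonotone pattern. In the last two cases $w_\Pi$ is bounded, so Theorem~\ref{main}(b) applies. Finally, $P_n(\Pi)$ is a linear image of $B_n(\Pi)$.
\end{proof}

The same faces give a result about algorithms. The \emph{$\Pi$-avoiding assignment problem} asks for the maximum over $B_n(\Pi)$ of a given integer linear function. For $\Pi=\emptyset$ this is the classical assignment problem.

\begin{thm}
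If $\Pi$ is finite and $w_\Pi$ is bounded, then the $\Pi$-avoiding assignment problem can be solved in polynomial time. If $\Pi$ is nonempty and $w_\Pi(n)\ge n^{\Omega(1)}$, then it cannot, unless $\mathrm{NP}\subseteq\mathrm{P/poly}$.
\end{thm}

\begin{proof}
For the first statement, use the rules of Section~\ref{sec:upper} to compute the largest weight of a piece of each type.

For the second, let $\Pi$ contain a pattern of length $k$, and let $H$ be a graph on $[m]$ with independence number $\alpha$. Put $t=20km^k+2$, and choose $n$ polynomial in $m$ with $w_\Pi(n)\ge t^C$. One of Propositions~\ref{clique} and~\ref{noclique} supplies a face $F$ which does not depend on $H$. Take its marked cells and the linear functions $f(e)$ as advice. By giving the unmarked cells large negative weights, we can optimize over $F$.

In the case of Proposition~\ref{clique}, maximize
\[
\sum_{i=1}^m u_i-\sum_K\sum_{i\in K}f(s_{K,i}),
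\]
where $K$ runs over the $k$-cliques of $H$. The vertices $v_Y$ show that the maximum is at least $\alpha$. By~\eqref{escape}, it is at most the largest size of a set containing no $k$-clique, since we may delete one vertex from each clique. By Ramsey's Theorem that size is at most $(\alpha+1)^k$.

In the case of Proposition~\ref{noclique}, replace $\lambda_X$ with
\[
\sum_{i=1}^m u_{ii}-\sum_{\substack{ij\in E(H)\\ i<j}}u_{ij}+t(|T|-t^2)
\]
and maximize its average over the copies. The same estimates as before put the maximum between $\alpha$ and $\alpha+1$. In either case we can approximate $\alpha$ within a factor $O(m^{1-1/k})$, and this is NP-hard~\cite{Z}.
\end{proof}

We close with three questions. Theorem~\ref{main} does not decide whether $\xi_\Pi$ is polynomial when $w_\Pi$ is unbounded but polylogarithmic. A positive answer to the first question would extend Theorem~\ref{single} to a dichotomy for every finite $\Pi$.

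\begin{question}
If $\Pi$ is finite and $w_\Pi$ is unbounded, must $w_\Pi(n)\ge n^{\Omega(1)}$?
\end{question}

We have made no attempt to optimize exponents.

\begin{question}
What is the order of growth of $\log\xc(B_n(123))$? Can the exponent in Theorem~\ref{main}(a) be made independent of $k$?
\end{question}

Finally, our lower bounds use individual matrix entries, so they do not pass to the permutohedron.

\begin{question}
Does $P_n(123)$ have polynomial extension complexity?
\end{question}

\begin{thebibliography}{99}

\bibitem{AFHMS}
P.~Aboulker, S.~Fiorini, T.~Huynh, M.~Macchia, and J.~Seif.
Extension complexity of the correlation polytope.
\emph{Oper. Res. Lett.}, 47:47--51, 2019.

\bibitem{AR}
S.~Ahal and Y.~Rabinovich.
On complexity of the subpattern problem.
\emph{SIAM J. Discrete Math.}, 22:629--649, 2008.

\bibitem{BCGP}
E.~Banaian, S.~Chepuri, E.~Gunawan, and J.~Pan.
$c$-Birkhoff polytopes.
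\emph{Algebr. Comb.}, 9:183--230, 2026.

\bibitem{BFPS}
G.~Braun, S.~Fiorini, S.~Pokutta, and D.~Steurer.
Approximation limits of linear programs (beyond hierarchies).
\emph{Math. Oper. Res.}, 40:756--772, 2015.

\bibitem{CC}
C.~Chekuri and J.~Chuzhoy.
Polynomial bounds for the grid-minor theorem.
\emph{J. ACM}, 63:Art.~40, 2016.

\bibitem{DS}
R.~Davis and B.~Sagan.
Pattern-avoiding polytopes.
\emph{European J. Combin.}, 74:48--84, 2018.

\bibitem{dC}
P.~M.~M. de Castro.
On the real-rootedness of Ehrhart $h^*$-polynomials of $(132,213)$-avoiding permutahedra.
arXiv:2609.06096, 2026.

\bibitem{FPP}
H.~de Fraysseix, J.~Pach, and R.~Pollack.
How to draw a planar graph on a grid.
\emph{Combinatorica}, 10:41--51, 1990.

\bibitem{Diestel}
R.~Diestel.
\emph{Graph Theory}. Springer, fifth edition, 2017.

\bibitem{JK}
V.~Jel\'inek and J.~Kyn\v cl.
Hardness of permutation pattern matching.
In \emph{Proc. SODA}, pages 378--396, 2017.

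\bibitem{JOP}
V.~Jel\'inek, M.~Opler, and J.~Pek\'arek.
Long paths make pattern-counting hard, and deep trees make it harder.
In \emph{Proc. IPEC}, 2021.

\bibitem{KTW}
K.~Kawarabayashi, R.~Thomas, and P.~Wollan.
A new proof of the flat wall theorem.
\emph{J. Combin. Theory Ser. B}, 129:204--238, 2018.

\bibitem{MRC}
R.~K. Martin, R.~L. Rardin, and B.~A. Campbell.
Polyhedral characterization of discrete dynamic programming.
\emph{Oper. Res.}, 38:127--138, 1990.

\bibitem{Marx}
D.~Marx.
On the optimality of planar and geometric approximation schemes.
In \emph{Proc. FOCS}, pages 338--348, 2007.

\bibitem{RS}
N.~Robertson and P.~D. Seymour.
Graph minors. XIII. The disjoint paths problem.
\emph{J. Combin. Theory Ser. B}, 63:65--110, 1995.

\bibitem{Y}
M.~Yannakakis.
Expressing combinatorial optimization problems by linear programs.
\emph{J. Comput. System Sci.}, 43:441--466, 1991.

\bibitem{Z}
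D.~Zuckerman.
Linear degree extractors and the inapproximability of max clique and chromatic number.
\emph{Theory Comput.}, 3:103--128, 2007.

\end{thebibliography}

\end{document}
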